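\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{A short computer-free proof of Glazyrin's bounds\\ for contact graphs of ball packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glazyrin proved, with computer assistance, that the contact graph of a finite packing of balls of arbitrary radii in $\R^3$ has average degree less than $13.92$. We prove the bound $13.871$ by hand, using only a quadratic inequality and Archimedes' theorem on the area of a spherical zone. The same inequality gives his bounds in dimensions $4$ and $5$.
\end{abstract}

\section{Introduction}

A \emph{packing} is a finite family of closed balls in $\R^d$, of arbitrary positive radii, with disjoint interiors. Its \emph{contact graph} has the balls as vertices and the tangent pairs as edges. The \emph{average kissing number} $k_d$ is the supremum of the average degrees of these graphs.

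\paragraph{Previous results.}
Kuperberg and Schramm \cite{KS} proved $k_3<8+4\sqrt3=14.928\ldots$ by a short area argument. The best known lower bound is $k_3\ge 7656/607>12.61$, due to Eppstein, Kuperberg and Ziegler \cite{EKZ}. The main result of Glazyrin \cite{G} is
\[
k_3<13.92,\qquad k_4<34.69,\qquad k_5<77.76 .
\]
The difficult part is the bound on $k_3$. Its proof constructs an auxiliary packing of spherical caps and applies Florian's density theorem for incongruent caps \cite{F1,F2}, which rests on Moln\'ar's triangulation. It then bounds a trigonometric function of three variables by computer, on a grid of mesh $0.00005$.

Stronger bounds have since been found by semidefinite programming. In dimensions $3,4,5$, Dostert, Kolpakov and Oliveira \cite{DKO} obtained $13.606$, $27.439$, $64.022$. The current records are $13.327$, $25.786$, $46.660$, due to Bockhaus and Glazyrin \cite{BG}, who also determined $k_8$ and $k_{24}$. These proofs depend on computer-generated certificates.

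\paragraph{What is new.}
We give a self-contained proof of the following theorem, which contains all three of Glazyrin's bounds.

\begin{theorem}
\textup{(a)} $k_3\le 13.871$.

\textup{(b)} For every $d\ge3$,
\[
k_d\le \frac{\int_0^{\pi}\sin^{d-2}\theta\,d\theta}{\int_0^{\pi/6}\sin^{d-2}\theta\,d\theta}.
\]
In particular, $k_4<34.69$ and $k_5<77.76$.
\end{theorem}

The contribution is the proof of (a). To our knowledge it is the first proof of $k_3<13.92$ that needs no computer. It uses no density theorem, triangulation, spherical trigonometry or spherical harmonics, and it integrates only piecewise linear functions of one variable. The constant is slightly better than the numerical optimum of Glazyrin's method, reported in \cite{G} as just under $13.91$, but it does not reach those of \cite{DKO,BG}. Part (b) already has an elementary proof in \cite{G}. We include a shortened form of that argument for completeness.

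We keep the double counting and the averaging over a sphere from \cite{KS}. We replace the indicator functions of disjoint caps by overlapping weights controlled by a quadratic inequality. That idea goes back to Blichfeldt \cite{B} for congruent balls; see also Rankin \cite{R} for congruent caps. Here we let the total weight exceed its usual bound near pairs of almost touching balls. The excess lies in disjoint caps, one for each such pair, and is small on average over each cap.

\section{Two lemmas}

A \emph{local configuration} is a finite family of balls with disjoint interiors, all externally tangent to the unit ball centred at the origin. Let the $i$th ball have radius $r_i$ and centre $(1+r_i)x_i$, where $|x_i|=1$, and put
\[
u_i=\frac{r_i}{1+r_i}\in(0,1).
\]
The squared distance between two centres is $(r_i-r_j)^2+2(1+r_i)(1+r_j)(1-x_i\cdot x_j)$, and it is at least $(r_i+r_j)^2$. Hence
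\begin{equation}\label{eq:sep}
1-x_i\cdot x_j\ge 2u_iu_j\qquad(i\ne j).
\end{equation}

The first lemma is the double counting of \cite{KS}; a version with general weights appears in \cite{BG}.

\begin{lemma}\label{lem:count}
Let $w\colon(0,1)\to\R$ be convex, with $w(\frac12)>0$. If $\sum_i w(u_i)\le M$ for every local configuration in $\R^d$, then $k_d\le M/w(\frac12)$.
\end{lemma}

\begin{proof}
Take a packing with $N$ balls and $e$ tangent pairs. After translating and scaling, the neighbours of any one ball form a local configuration. Add the $N$ resulting inequalities. A tangent pair with radii $r,r'$ contributes
\[
w\Bigl(\frac{r}{r+r'}\Bigr)+w\Bigl(\frac{r'}{r+r'}\Bigr)\ge 2w(\tfrac12).
\]
Thus $2e\,w(\frac12)\le NM$.
\end{proof}

Given a local configuration and constants $a>b>0$, define functions on the unit sphere by
\[
s_i(y)=\frac{a-b\,x_i\cdot y}{u_i},\qquad y\in S^{d-1}.
\]

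\begin{lemma}\label{lem:quad}
For any numbers $m_i\ge0$, at every point of the sphere,
\[
\sum_i m_is_i\ \ge\ \Bigl(4(a^2-b^2)\sum_{i<j}m_im_j\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $p=\sum_i m_i/u_i$ and $v=\sum_i m_ix_i/u_i$. By \eqref{eq:sep},
\[
p^2-|v|^2=2\sum_{i<j}m_im_j\,\frac{1-x_i\cdot x_j}{u_iu_j}\ge4\sum_{i<j}m_im_j .
\]
The lemma follows because $\sum_i m_is_i(y)=ap-b\,v\cdot y\ge ap-b|v|\ge0$ and
\[
(ap-b|v|)^2=(a^2-b^2)(p^2-|v|^2)+(bp-a|v|)^2 .\qedhere
\]
\end{proof}

\section{Dimension three: proof of (a)}

Fix a local configuration in $\R^3$. Take $a=39/4$ and $b=33/4$, so that
\[
a-b=\tfrac32,\qquad a+b=18,\qquad 4(a^2-b^2)=108 .
\]
Lemma~\ref{lem:quad} gives three facts, valid at every point of $S^2$.
\begin{enumerate}
\item[(i)] If $i\ne j$, then $s_i+s_j\ge\sqrt{108}>10.39$.
\item[(ii)] If $\{i,j\}$ and $\{i',j'\}$ are different pairs, then
\[
(s_i+s_j)+(s_{i'}+s_{j'})\ge\sqrt{540}>2\cdot 11.61 .
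\]
Indeed, the nonzero weights are $(2,1,1)$ or $(1,1,1,1)$, and their pairwise products add up to $5$ or $6$.
\item[(iii)] The sum of any $k\ge3$ of the $s_i$ is at least $\sqrt{54k(k-1)}\ge 7k-3$, since
\[
54k(k-1)-(7k-3)^2=(k-3)(5k+3).
\]
\end{enumerate}

Write $t_+=\max\{t,0\}$ and let $\varphi(t)=\min\{3,(7-t)_+\}$. We claim that, at every point of $S^2$,
\begin{equation}\label{eq:point}
\sum_i\varphi(s_i)\ \le\ 3+\sum_{i<j}(11-s_i-s_j)_+ .
\end{equation}
Let $k$ be the number of nonzero terms on the left. If $k\le1$, the left side is at most $3$. If $k=2$, it is at most $14-s_i-s_j=3+(11-s_i-s_j)$ for the two indices involved. If $k\ge3$, it is at most $7k-(7k-3)=3$ by (iii). This proves \eqref{eq:point}.

We now average \eqref{eq:point} over a uniformly random point $y\in S^2$. By Archimedes' theorem, a nonconstant affine function of $y$ is uniformly distributed between its minimum and its maximum.

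\paragraph{The left side.}
The variable $s_i$ is uniform on $[\frac{3}{2u_i},\frac{18}{u_i}]$, with density $2u_i/33$. The function $\varphi$ is at most $3$, vanishes beyond $7<18/u_i$, and satisfies $\int_0^7\varphi=33/2$. Therefore
\begin{equation}\label{eq:left}
\E\,\varphi(s_i)\ \ge\ \frac{2u_i}{33}\Bigl(\frac{33}{2}-3\cdot\frac{3}{2u_i}\Bigr)=u_i-\frac3{11}.
\end{equation}

\paragraph{The right side.}
By (ii), the events $A_{ij}=\{s_i+s_j<11.61\}$, for $i<j$, are pairwise disjoint. The function $(11-s_i-s_j)_+$ vanishes outside $A_{ij}$.

Suppose $A_{ij}$ is nonempty. The affine function $s_i+s_j$ has mean $a/u_i+a/u_j>2a>11.61$, so it takes values on both sides of $11.61$. Conditioned on $A_{ij}$, it is therefore uniform on an interval $[\ell,11.61]$, and $\ell>10.39$ by (i). Since $(11-t)_+$ is nonincreasing, its average over this interval is at most its average over
\[
[10.39,\ 11.61]=[11-0.61,\ 11+0.61],
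\]
which is $0.61/4=0.1525$. Hence
\begin{equation}\label{eq:right}
\sum_{i<j}\E\,(11-s_i-s_j)_+\ \le\ 0.1525\sum_{i<j}\P(A_{ij})\ \le\ 0.1525 .
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:point}, \eqref{eq:left} and \eqref{eq:right}, every local configuration in $\R^3$ satisfies
\[
\sum_i\Bigl(u_i-\frac3{11}\Bigr)\le 3.1525 .
\]
Apply Lemma~\ref{lem:count} with $w(u)=u-\frac3{11}$. As $w(\frac12)=\frac5{22}$, we obtain $k_3\le\frac{22}{5}\cdot3.1525=13.871$. \qed

\begin{remark}
The functions $s_i$ have a geometric meaning. Define $\rho>1$ by $a/b=(\rho^2+1)/(2\rho)$. Then $\rho y$ lies in the $i$th ball exactly when $s_i(y)\le\sqrt{a^2-b^2}$. With our constants, the area argument of \cite{KS} would thus use a step function that drops to zero at $\sqrt{27}\approx5.2$. The ramp $\varphi$ is centred further out, at $5.5$, and the resulting gain in \eqref{eq:left} outweighs the cost \eqref{eq:right}.
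\end{remark}

\section{Higher dimensions: proof of (b)}

Take $a=2$ and $b=\sqrt3$. Lemma~\ref{lem:quad} gives $s_i+s_j\ge2$ for $i\ne j$, so the caps
\[
\{s_i<1\}=\{y\in S^{d-1}: x_i\cdot y>(2-u_i)/\sqrt3\}
\]
are disjoint. Let $F(t)=\P(y_1>t)$, where $y_1$ is the first coordinate of a uniformly random point of $S^{d-1}$. Then $\sum_i w(u_i)\le1$ for $w(u)=F\bigl((2-u)/\sqrt3\bigr)$.

The density of $y_1$ is proportional to $(1-t^2)^{(d-3)/2}$ on $(-1,1)$ and is zero elsewhere. For $d\ge3$ it is nonincreasing on $[0,\infty)$. So $F$ is convex on $[0,\infty)$, and $w$ is convex. Lemma~\ref{lem:count} gives $k_d\le1/F(\sqrt3/2)$. This is the stated bound, because $F(\sqrt3/2)$ is the normalized area of a cap of angular radius $\pi/6$.

Finally, evaluating the integrals and using $\sqrt3<1.73206$ and $\pi>3.14159$, we get
\[
k_4\le\Bigl(\frac16-\frac{\sqrt3}{4\pi}\Bigr)^{-1}<\frac1{0.02883}<34.69,
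\qquad
k_5\le\Bigl(\frac12-\frac{9\sqrt3}{32}\Bigr)^{-1}=\frac{32(16+9\sqrt3)}{13}<77.76 .
\]
This completes the proof of the theorem. \qed

\end{document}
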